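\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp constants for Laplace eigenfunctions]
{Sharp Constants in Norm and Nodal Inequalities for Laplace Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how close to a constant the modulus of a real Laplace eigenfunction can be. Under nonnegative Ricci curvature, we find the largest possible value of \(\|u\|_p/\|u\|_q\) in every dimension \(n\geq2\), for all positive exponents with \((n-2)/(n-1)\leq p\leq2\leq q<\infty\). Plane waves are the only extremizers. In particular, \(\|u\|_1\leq(2\sqrt2/\pi)\|u\|_2\) for the normalized volume. On an arbitrary closed manifold, the same bounds hold up to an error of order \(1/\lambda\), where \(\lambda\) is the eigenvalue. These results come from a comparison between the value distribution of \(u\) and the arcsine law. We also show that, under nonnegative Ricci curvature, the optimal constant in the nodal inequality of Hezari and Sogge is \(\pi/8\), and we obtain a sharp bound for the normal derivative of Dirichlet eigenfunctions on mean convex domains. The proofs rest on a weighted Bochner identity whose weights are obtained by integrating along the rotation flow of the phase plane.
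\end{abstract}

\maketitle

\section{Introduction and main results}

Payne and Rayner \cite{PR}, and later Chiti \cite{Chiti}, proved sharp inequalities that bound a higher Lebesgue norm of a Dirichlet eigenfunction by a lower one. On closed manifolds, the optimal growth of such bounds with the eigenvalue was found by Sogge \cite{Sogge}. These results limit how strongly an eigenfunction can concentrate.

The opposite question is how evenly an eigenfunction can be spread. A complex eigenfunction may have constant modulus, but a real one with positive eigenvalue cannot. Manifolds with uniformly bounded eigenfunctions were studied by Toth and Zelditch \cite{TZ}. For chaotic geodesic flows, Berry \cite{Berry} predicted a Gaussian distribution of values. Klartag \cite{Klartag} showed that the value distribution is unimodal once it is weighted by the squared gradient.

Throughout, \((M,g)\) is a smooth compact connected Riemannian manifold of dimension \(n\geq2\). We write \(dV\) for its volume measure, \(\mu=V/V(M)\), and
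\[
\|f\|_p=\Bigl(\int_M|f|^p\,d\mu\Bigr)^{1/p},\qquad 0<p<\infty .
\]
An eigenfunction is a real, nonzero solution of \(-\Delta u=\lambda u\) with \(\lambda>0\). We call it \emph{admissible} in each of the following cases:
\begin{itemize}
\item[(C)] \(M\) is closed;
\item[(N)] \(\partial_\nu u=0\) on \(\partial M\), and the second fundamental form of \(\partial M\) is nonnegative;
\item[(D)] \(u=0\) on \(\partial M\), and the mean curvature of \(\partial M\) is nonnegative.
\end{itemize}
Here \(\nu\) is the outer normal, and the signs are such that a Euclidean ball satisfies both curvature conditions. The \emph{amplitude} of \(u\) is
\[
\rho=\bigl(u^2+\lambda^{-1}|\nabla u|^2\bigr)^{1/2}.
\]
Integration by parts gives
\begin{equation}\label{eq:energy}
\|\rho\|_2^2=2\|u\|_2^2 .
\end{equation}

When \(\Ric\geq0\), the maximum principle gives \(\rho\leq\|u\|_\infty\). Estimates of this type are the basis of the eigenvalue bounds of Li and Yau \cite{LY} and of Zhong and Yang \cite{ZY}. By \eqref{eq:energy}, they yield the sharp inequality \(\|u\|_2\leq\|u\|_\infty/\sqrt2\). Payne and Stakgold \cite{PS} used the same estimate to prove \(\|u\|_1\leq(2/\pi)\|u\|_\infty\) for the ground state of a convex membrane; see \cite{Efficiency} for recent work on this ratio. The circle is also the extremal model in the recent sharp form of Buser's inequality \cite{Buser}.

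To measure flatness with two finite exponents \(0<p<q<\infty\), set
\begin{equation}\label{eq:def-C}
C^*_{n,p,q}=\sup\frac{\|u\|_p}{\|u\|_q},
\end{equation}
where the supremum runs over all admissible eigenfunctions on all \(n\)-dimensional manifolds with \(\Ric\geq0\). H\"older's inequality and the function \(\cos x_1\) on a flat torus show that
\[
\frac{m_p^{1/p}}{m_q^{1/q}}\leq C^*_{n,p,q}\leq1,
\qquad\text{where}\quad
m_p=\frac2\pi\int_0^{\pi/2}\cos^p\varphi\,d\varphi
=\frac{\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(1+p/2)} .
\]
The gradient estimate does not close this gap, because it involves \(\|u\|_\infty\), which may be arbitrarily large compared with \(\|u\|_q\). We know of no earlier determination of \(C^*_{n,p,q}\) with \(q\) finite, and of no published conjecture about its value.

A second constant arises in the study of the nodal set \(\mathcal N_u=\{u=0\}\setminus\partial M\). On a closed manifold, Sogge and Zelditch \cite{SZ}, building on work of Dong \cite{Dong}, proved the identity
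\begin{equation}\label{eq:SZ}
\lambda\int_M|u|\,dV=2\int_{\mathcal N_u}|\nabla u|\,d\mathcal H^{n-1}.
\end{equation}
Hezari and Sogge \cite{HS} deduced that
\begin{equation}\label{eq:HS}
\mathcal H^{n-1}(\mathcal N_u)\geq c\,\sqrt\lambda\,V(M)\,\frac{\|u\|_1^2}{\|u\|_2^2},
\end{equation}
with an unspecified constant \(c>0\) depending on \((M,g)\). The lower bound of order \(\sqrt\lambda\) conjectured by Yau was later proved by Logunov \cite{Logunov}, also with a constant depending on the manifold.

This paper has two aims. One is to compute \(C^*_{n,p,q}\) when \(2\) lies between the exponents. The other is to find the best constant in \eqref{eq:HS}. We put
\[
p_n=\frac{n-2}{n-1}.
\]
An eigenfunction on a closed manifold is a \emph{plane wave} if the universal cover is a Riemannian product \(\mathbb R\times N\) on which \(u\) lifts to \(A\cos(\sqrt\lambda\,t)\).

\begin{theorem}\label{thm:norms}
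Let \(n\geq2\) and \(0<p<q<\infty\), with \(p_n\leq p\leq2\leq q\). Then
\[
C^*_{n,p,q}=\frac{m_p^{1/p}}{m_q^{1/q}} .
\]
More precisely, if \(\Ric\geq0\), every admissible eigenfunction satisfies
\begin{equation}\label{eq:chain}
m_p^{-1/p}\|u\|_p\leq\|\rho\|_p\leq\|\rho\|_q\leq m_q^{-1/q}\|u\|_q .
\end{equation}
It attains the supremum in \eqref{eq:def-C} if and only if \(\rho\) is constant. On a closed manifold, this happens if and only if \(u\) is a plane wave.
\end{theorem}

The constant depends neither on the dimension nor on the position of \(\lambda\) in the spectrum. We single out three consequences.

\begin{corollary}\label{cor:examples}
Assume that \(\Ric\geq0\), and let \(u\) be an admissible eigenfunction. Then
\[
\|u\|_1\leq\frac{2\sqrt2}{\pi}\|u\|_2 .
\]
The orthogonal projection \(\Pi\) onto the eigenspace of \(u\) satisfies \(\|\Pi f\|_2^2\leq8/\pi^2\) for every measurable \(f\colon M\to[-1,1]\). If \(n=2\), then also
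\[
\exp\int_M\log|u|\,d\mu\leq\frac1{\sqrt2}\|u\|_2 .
\]
All three constants are attained on a flat torus.
\end{corollary}

At high frequency the sign of the curvature does not matter.

\begin{theorem}\label{thm:curvature}
Let \(p\) and \(q\) be as in Theorem~\ref{thm:norms}, and assume that \(\Ric\geq-Kg\) with \(K\geq0\). Every admissible eigenfunction with \(\lambda>\pi^2qK/8\) satisfies
\[
\frac{\|u\|_p}{\|u\|_q}\leq\frac{m_p^{1/p}}{m_q^{1/q}}
\Bigl(1+\frac{\pi^2K}{4\lambda}\Bigr)^{1/p}
\Bigl(1-\frac{\pi^2qK}{8\lambda}\Bigr)^{-1/q}.
\]
\end{theorem}

Both theorems are derived from a statement about the value distribution. Let \(\mathcal F_n\) be the class of even functions \(F\in C^2(\mathbb R)\) for which
\begin{equation}\label{eq:def-H}
H_F(t)=F''(t)+\frac{F'(t)}{(n-1)t}
\end{equation}
is nondecreasing on \((0,\infty)\). For an even continuous function \(F\), put
\[
\overline F(r)=\frac2\pi\int_0^{\pi/2}F(r\cos\varphi)\,d\varphi .
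\]
This is the mean of \(F\) along a cosine wave of amplitude \(r\).

\begin{theorem}\label{thm:distribution}
Assume that \(\Ric\geq0\). For every admissible eigenfunction and every \(F\in\mathcal F_n\),
\[
\int_MF(u)\,d\mu\geq\int_M\overline F(\rho)\,d\mu\geq\overline F\bigl(\sqrt2\,\|u\|_2\bigr).
\]
\end{theorem}

Our last theorem concerns the zero set.

\begin{theorem}\label{thm:nodal}
Assume that \(\Ric\geq-Kg\) with \(K\geq0\).
\begin{enumerate}
\item[(i)] In case {\rm(C)},
\[
\mathcal H^{n-1}(\mathcal N_u)\geq\frac\pi8\Bigl(1+\frac K{2\lambda}\Bigr)^{-1}\sqrt\lambda\,V(M)\,\frac{\|u\|_1^2}{\|u\|_2^2}.
\]
When \(K=0\), equality holds if and only if \(u\) is a plane wave.
\item[(ii)] In case {\rm(D)},
\[
\int_{\partial M}|\partial_\nu u|^2\,d\mathcal H^{n-1}\leq\frac4\pi\Bigl(1+\frac K{2\lambda}\Bigr)\lambda^{3/2}\int_Mu^2\,dV .
\]
When \(K=0\), equality holds for \(u=\sin t\) on \([0,\pi]\times\mathbb T^{n-1}\).
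\end{enumerate}
\end{theorem}

For a fixed manifold, Hassell and Tao \cite{HT} bounded the boundary integral in (ii) by \(C(M)\lambda\int_Mu^2\,dV\). Part (ii) has a higher power of \(\lambda\), but its constant is the same for all mean convex Euclidean domains.

The proofs use the phase plane of the equation \(u''+u=0\), whose orbits are circles. If \(u\) depends on a single Euclidean variable, then \(F(u)-\overline F(\rho)\) is an exact derivative. In general, the corresponding divergence contains an error that is linear in the mean curvature of the level sets and has no sign. We cancel this error with a weighted Bochner term. The weight solves a transport equation along the circles, and the main step is a monotonicity property that gives the remaining quadratic terms the right sign.

Several ingredients are borrowed. The vector field \(\nabla^2u\nabla u-\Delta u\nabla u\) is that of the Bochner--Reilly formula \cite{Reilly}, and the amplitude is the function used in \cite{PS,LY,ZY}. Divergences of nonlinear expressions in the gradient were used by Jin and Kohn \cite{JK} to prove that one-dimensional profiles are optimal in a singular perturbation problem. The exponent \(p_n\) comes from the refined Kato inequality, as in the monotonicity formulas of Agostiniani and Mazzieri \cite{AM}. Our treatment of the equality case is close to that of Hang and Wang \cite{HW}.

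Section~\ref{sec:identity} contains the divergence identity. In Section~\ref{sec:distribution} we construct the weights and prove Theorem~\ref{thm:distribution}. Theorems~\ref{thm:norms} and~\ref{thm:curvature} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:norms}, and Theorem~\ref{thm:nodal} in Section~\ref{sec:nodal}. Section~\ref{sec:remarks} discusses the exponents that our method does not reach.

\section{A divergence identity in the phase plane}\label{sec:identity}

Replacing \(g\) by \(\lambda g\) turns \(\lambda\) into \(1\) and \(K\) into \(K/\lambda\). It leaves \(\mu\), \(\rho\), and admissibility unchanged. In Sections~\ref{sec:identity}--\ref{sec:nodal} we therefore assume that
\[
\Delta u=-u,\qquad \Ric\geq-Kg .
\]
We write \(v=|\nabla u|\), so that \(\rho^2=u^2+v^2\). Where \(v>0\), we put
\[
e=\frac{\nabla u}{v},\qquad \xi=\nabla v+ue .
\]
Then
\begin{equation}\label{eq:W}
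W:=\tfrac12\nabla\rho^2=\nabla^2u\,\nabla u+u\nabla u=v\xi ,
\end{equation}
and Bochner's formula gives
\begin{equation}\label{eq:Bochner}
\dv W=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)-u^2 .
\end{equation}

The phase plane has coordinates \(a=r\cos\varphi\) and \(b=r\sin\varphi\). We shall use
\begin{equation}\label{eq:polar}
\partial_\varphi=a\partial_b-b\partial_a,\qquad
b\partial_b=\sin^2\varphi\;r\partial_r+\sin\varphi\cos\varphi\;\partial_\varphi .
\end{equation}
A function on the phase plane is regarded as a function on \(M\) by evaluating it at \((a,b)=(u,v)\).

\begin{lemma}\label{lem:identity}
Let \(Z\) and \(\Omega\) be \(C^1\) functions on an open subset \(\mathcal U\) of \(\{b>0\}\), and suppose that
\begin{equation}\label{eq:transport}
\partial_\varphi\Omega=b\,\partial_bZ-Z .
\end{equation}
Set
\begin{equation}\label{eq:def-X}
X=\frac{\Omega}{v^2}\,W+\frac Zv\,\nabla u .
\end{equation}
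At every point where \((u,v)\in\mathcal U\),
\begin{equation}\label{eq:identity}
\dv X=-\partial_\varphi Z
+\frac{\Omega}{v^2}\bigl(|\nabla^2u|^2-|\nabla v|^2+\Ric(\nabla u,\nabla u)\bigr)
+\frac{v\,\partial_b\Omega-\Omega}{v^2}\,|\xi|^2 .
\end{equation}
If moreover \(\Omega\geq0\) at that point, then
\begin{equation}\label{eq:inequality}
\dv X\geq-\partial_\varphi Z-K\Omega+\frac{v\,\partial_b\Omega-p_n\Omega}{v^2}\,|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\beta=\xi\cdot e\). Then \(\nabla v\cdot e=\beta-u\) and
\[
\dv e=\frac{\Delta u-\nabla v\cdot e}{v}=-\frac\beta v .
\]
It follows that
\begin{equation}\label{eq:div-Z}
\dv(Ze)=v\,\partial_aZ+(\beta-u)\,\partial_bZ-\frac{\beta Z}v
=-\partial_\varphi Z+\frac\beta v\,(v\,\partial_bZ-Z).
\end{equation}

Next, put \(w=\Omega/b^2\). From \(\nabla v=\xi-ue\) we get
\[
|\nabla v|^2-u^2=|\xi|^2-2u\beta,\qquad \nabla v\cdot\xi=|\xi|^2-u\beta .
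\]
By \eqref{eq:W} and \eqref{eq:Bochner},
\[
\begin{aligned}
\dv(wW)={}&w\bigl(|\nabla^2u|^2-|\nabla v|^2+\Ric(\nabla u,\nabla u)\bigr)
+(w+v\,\partial_bw)|\xi|^2\\
&-\beta\bigl(2uw+uv\,\partial_bw-v^2\partial_aw\bigr).
\end{aligned}
\]
The last bracket equals \(v^{-1}\partial_\varphi(b^2w)=v^{-1}\partial_\varphi\Omega\). By \eqref{eq:transport}, this term cancels the term containing \(\beta\) in \eqref{eq:div-Z}. Since \(w+b\,\partial_bw=(b\,\partial_b\Omega-\Omega)/b^2\), we obtain \eqref{eq:identity}.

Choose an orthonormal basis with first vector \(e\), and let \(u_{ij}\) be the entries of the Hessian. Then
\[
|\nabla v|^2=\sum_{j\geq1}u_{1j}^2,\qquad
|\xi|^2=\beta^2+\sum_{j\geq2}u_{1j}^2,\qquad
\sum_{j\geq2}u_{jj}=-\beta .
\]
The Cauchy--Schwarz inequality gives
\[
|\nabla^2u|^2-|\nabla v|^2=\sum_{j\geq2}u_{1j}^2+\sum_{i,j\geq2}u_{ij}^2
\geq\sum_{j\geq2}u_{1j}^2+\frac{\beta^2}{n-1}\geq\frac{|\xi|^2}{n-1}.
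\]
As \(1-1/(n-1)=p_n\), inequality \eqref{eq:inequality} follows.
\end{proof}

\begin{lemma}\label{lem:boundary}
In cases {\rm(N)} and {\rm(D)}, we have \(W\cdot\nu\leq0\) on \(\partial M\).
\end{lemma}

\begin{proof}
In case (N), the gradient is tangent to the boundary. Differentiating \(\partial_\nu u=0\) in its direction gives
\[
W\cdot\nu=\nabla^2u(\nabla u,\nu)=-\mathrm{II}(\nabla u,\nabla u)\leq0 .
\]
In case (D), let \(\mathsf h\geq0\) be the trace of \(\mathrm{II}\). On the boundary, \(\nabla u=(\partial_\nu u)\nu\) and
\[
0=\Delta u=\nabla^2u(\nu,\nu)+\mathsf h\,\partial_\nu u .
\]
Hence \(W\cdot\nu=-\mathsf h\,(\partial_\nu u)^2\leq0\).
\end{proof}

\section{Comparison with the arcsine law}\label{sec:distribution}

We now choose \(Z\) and \(\Omega\). It is enough to work with polynomials, for which the field \eqref{eq:def-X} is smooth even at the critical points of \(u\).

For an even polynomial \(F\), define
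\begin{equation}\label{eq:def-weights}
\begin{gathered}
Z_F(r,\varphi)=\int_0^\varphi\bigl(F(r\cos\psi)-\overline F(r)\bigr)\,d\psi,\\
Y_F=b\,\partial_bZ_F-Z_F,\qquad
\Omega_F(r,\varphi)=\int_0^\varphi Y_F(r,\psi)\,d\psi .
\end{gathered}
\end{equation}
The pair \((Z_F,\Omega_F)\) satisfies \eqref{eq:transport}, and
\begin{equation}\label{eq:dZ}
\partial_\varphi Z_F=F(a)-\overline F(r).
\end{equation}
We write \(tF'\) for the function \(t\mapsto tF'(t)\). Since \(r\partial_r\) commutes with \(b\partial_b\) and with integration in \(\varphi\),
\begin{equation}\label{eq:Euler}
r\partial_rZ_F=Z_{tF'},\qquad r\partial_r\Omega_F=\Omega_{tF'} .
\end{equation}

\begin{lemma}\label{lem:polynomial}
For every even polynomial \(F\), the functions \(Z_F/(ab)\), \(Y_F/(ab)\), and \(\Omega_F/b^2\) are polynomials in \(a^2\) and \(b^2\).
\end{lemma}

\begin{proof}
By linearity we may take \(F(t)=t^{2k}\) with \(k\geq1\). The function \(\cos^{2k}\psi-m_{2k}\) is a linear combination of \(\cos2j\psi\), \(1\leq j\leq k\). Thus \(Z_F\) lies in the span of
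\[
r^{2k}\sin2j\varphi=(a^2+b^2)^{k-j}\operatorname{Im}(a+ib)^{2j},\qquad1\leq j\leq k .
\]
By counting dimensions, this span is the space of homogeneous polynomials of degree \(2k\) that are odd in \(a\) and odd in \(b\). It is preserved by \(b\partial_b\), so it contains \(Y_F\). Consequently, \(\Omega_F\) is a linear combination of the polynomials \(r^{2k}(1-\cos2j\varphi)\). These are even in each variable and vanish when \(b=0\).
\end{proof}

The next lemma is the monotonicity property announced in the introduction.

\begin{lemma}\label{lem:monotone}
Let \(F\) be an even polynomial such that \(F'(t)/t\) is nondecreasing on \((0,R]\). For \(0<r\leq R\) and \(0\leq\varphi\leq\pi/2\), we have
\[
Y_F\geq0,\qquad \Omega_F\geq0,\qquad \sin\varphi\;Y_F\geq\cos\varphi\;\Omega_F .
\]
\end{lemma}

\begin{proof}
We drop the subscript \(F\) and fix \(r\). Set
\[
h(\psi)=\frac{F'(r\cos\psi)}{r\cos\psi},\qquad
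\gamma=\frac{\overline F{}'(r)}r=\frac2\pi\int_0^{\pi/2}h(\psi)\cos^2\psi\,d\psi .
\]
By assumption, \(h\) is nonincreasing on \([0,\pi/2]\). Differentiating \eqref{eq:dZ} in \(a\) and in \(b\), and using \eqref{eq:polar}, we find
\begin{equation}\label{eq:Jacobi}
\partial_\varphi\partial_aZ=F'(a)-\gamma a-\partial_bZ,\qquad
\partial_\varphi\partial_bZ=\partial_aZ-\gamma b .
\end{equation}
The second identity gives
\begin{equation}\label{eq:dY}
\partial_\varphi Y=-b^2\eta,\qquad\text{where}\quad \eta=\gamma-\frac{2\,\partial_aZ}{b}.
\end{equation}
By Lemma~\ref{lem:polynomial}, \(\eta\) is smooth in \(\varphi\).

We claim that \(\eta\) is nondecreasing on \([0,\pi/2]\). By the first identity in \eqref{eq:Jacobi},
\[
\frac{b^2}2\,\partial_\varphi\eta
=a\,\partial_aZ-b\,\partial_\varphi\partial_aZ
=r\partial_rZ-bF'(a)+\gamma ab .
\]
Together with \eqref{eq:def-weights}, this becomes
\begin{equation}\label{eq:deta}
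\frac{\sin^2\varphi}2\,\partial_\varphi\eta
=\int_0^\varphi h\cos^2\psi\,d\psi-h(\varphi)\sin\varphi\cos\varphi
-\frac2\pi(\varphi-\sin\varphi\cos\varphi)\int_0^{\pi/2}h\cos^2\psi\,d\psi .
\end{equation}
The right-hand side is linear in \(h\) and vanishes when \(h\) is constant. For fixed \(\varphi\), we may therefore replace \(h\) by \(\widetilde h=h-h(\varphi)\), which is nonnegative on \([0,\varphi]\) and nonpositive on \([\varphi,\pi/2]\). Let
\[
I=\int_0^\varphi\widetilde h\cos^2\psi\,d\psi\geq0 .
\]
The integral of \(\widetilde h\cos^2\psi\) over \([0,\pi/2]\) is at most \(I\), and \(0\leq\varphi-\sin\varphi\cos\varphi\leq\pi/2\). Hence the right-hand side of \eqref{eq:deta} is nonnegative, which proves the claim.

By Lemma~\ref{lem:polynomial}, \(Y\) vanishes at \(\varphi=0\) and at \(\varphi=\pi/2\). By \eqref{eq:dY} and the claim, \(Y\) is first nondecreasing and then nonincreasing. Thus \(Y\geq0\), and so \(\Omega\geq0\). Moreover,
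\[
Y(r,\varphi)=r^2\int_\varphi^{\pi/2}\eta(\psi)\sin^2\psi\,d\psi .
\]

For \(0\leq\varphi<\pi/2\), we now have
\[
\cos^2\varphi\;\partial_\varphi\Bigl(\frac Y{\cos\varphi}\Bigr)
=r^2\sin\varphi\Bigl(\int_\varphi^{\pi/2}\eta(\psi)\sin^2\psi\,d\psi-\eta(\varphi)\sin\varphi\cos\varphi\Bigr).
\]
If \(\eta(\varphi)\leq0\), the bracket is nonnegative because \(Y\geq0\). If \(\eta(\varphi)>0\), it is nonnegative because
\[
\int_\varphi^{\pi/2}\eta(\psi)\sin^2\psi\,d\psi
\geq\eta(\varphi)\sin\varphi\int_\varphi^{\pi/2}\sin\psi\,d\psi
=\eta(\varphi)\sin\varphi\cos\varphi .
\]
So \(Y/\cos\varphi\) is nondecreasing, and therefore
\[
\Omega(r,\varphi)=\int_0^\varphi\frac{Y(r,\psi)}{\cos\psi}\cos\psi\,d\psi
\leq\frac{Y(r,\varphi)}{\cos\varphi}\sin\varphi .
\]
This gives the last inequality for \(\varphi<\pi/2\). The endpoint follows by continuity.
\end{proof}

Put \(\delta=1/(n-1)\). For even \(F\in C^2(\mathbb R)\), the function \(H_F\) in \eqref{eq:def-H} extends continuously to \(t=0\), and \((t^\delta F')'=t^\delta H_F\). Hence, for \(t>0\),
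\begin{equation}\label{eq:inverse}
\frac{F'(t)}t=\int_0^1\tau^\delta H_F(\tau t)\,d\tau .
\end{equation}
In particular, \(F'(t)/t\) is nondecreasing whenever \(H_F\) is. Conversely, given a continuous function \(H\) on \([0,\infty)\) and a value \(F(0)\), formula \eqref{eq:inverse} defines an even \(C^2\) function with \(H_F=H\).

The definition of \(Z_F\) makes sense for every even continuous \(F\). When \(F\) and \(tF'\) are both continuous, we set
\begin{equation}\label{eq:def-B}
B_F(r)=\int_0^{\pi/2}\bigl(\sin^2\varphi\;Z_{tF'}(r,\varphi)-2\cos^2\varphi\;Z_F(r,\varphi)\bigr)\,d\varphi .
\end{equation}

\begin{lemma}\label{lem:positive}
Let \(F\) be an even polynomial such that \(H_F\) is nondecreasing on \((0,R]\). On the half-disc \(\{0<r\leq R,\ b\geq0\}\), we have
\[
0\leq\Omega_F\leq B_F(r),\qquad b\,\partial_b\Omega_F-p_n\Omega_F\geq0 .
\]
\end{lemma}

\begin{proof}
Since \(\Omega_F\) is even in \(a\), we may assume that \(0\leq\varphi\leq\pi/2\). By \eqref{eq:inverse}, Lemma~\ref{lem:monotone} applies to \(F\). Hence \(0\leq\Omega_F\leq\Omega_F(r,\pi/2)\). By \eqref{eq:polar} and \eqref{eq:Euler},
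\[
Y_F=\sin^2\varphi\;Z_{tF'}+\sin\varphi\cos\varphi\;\partial_\varphi Z_F-Z_F .
\]
Integrating over \([0,\pi/2]\), with an integration by parts in the middle term, gives \(\Omega_F(r,\pi/2)=B_F(r)\).

Let \(G=tF'-p_nF\). Then \(G'(t)/t=H_F(t)\), so Lemma~\ref{lem:monotone} applies to \(G\) as well. Using \eqref{eq:polar} and \eqref{eq:Euler} once more, we obtain
\[
b\,\partial_b\Omega_F-p_n\Omega_F
=\sin^2\varphi\;\Omega_G+\cos\varphi\,\bigl(\sin\varphi\;Y_F-p_n\cos\varphi\;\Omega_F\bigr).
\]
Both terms are nonnegative, by Lemma~\ref{lem:monotone} and the inequality \(p_n<1\).
\end{proof}

\begin{lemma}\label{lem:integrated}
For every \(F\in\mathcal F_n\) and every admissible eigenfunction,
\begin{equation}\label{eq:integrated}
\int_MF(u)\,d\mu\geq\int_M\bigl(\overline F(\rho)-KB_F(\rho)\bigr)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let \(R=\max_M\rho\). Suppose first that \(F\) is an even polynomial and that \(H_F\) is nondecreasing on \((0,R]\). By Lemma~\ref{lem:polynomial}, the field \eqref{eq:def-X} built from \(Z_F\) and \(\Omega_F\) has the form
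\[
X=P_1(u^2,v^2)\,W+uP_2(u^2,v^2)\,\nabla u
\]
with polynomials \(P_1\) and \(P_2\). It is therefore smooth on \(M\). By Lemma~\ref{lem:positive}, \(P_1(u^2,v^2)\geq0\).

Lemmas~\ref{lem:identity} and~\ref{lem:positive}, together with \eqref{eq:dZ}, give
\begin{equation}\label{eq:pointwise}
\dv X\geq\overline F(\rho)-F(u)-KB_F(\rho)
\end{equation}
on \(\{v>0\}\), and hence on its closure. In the interior of \(\{v=0\}\) we have \(u=-\Delta u=0\), and both sides vanish. Thus \eqref{eq:pointwise} holds on all of \(M\).

On the boundary, \(u\,\partial_\nu u=0\), so \(X\cdot\nu\leq0\) by Lemma~\ref{lem:boundary}. The divergence theorem gives \(\int_M\dv X\,d\mu\leq0\), and \eqref{eq:integrated} follows.

Now let \(F\in\mathcal F_n\) be arbitrary. The function \(s\mapsto H_F(\sqrt s)\) is continuous and nondecreasing on \([0,R^2]\). Its Bernstein polynomials \(Q_j\) on this interval are nondecreasing and converge to it uniformly. Let \(F_j\) be the even polynomial defined by \eqref{eq:inverse}, with \(H_{F_j}(t)=Q_j(t^2)\) and \(F_j(0)=F(0)\). Then \(F_j\to F\) and \(tF_j'\to tF'\) uniformly on \([-R,R]\). By \eqref{eq:def-B}, we may pass to the limit in \eqref{eq:integrated}.
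\end{proof}

\subsection*{Proof of Theorem~\ref{thm:distribution}}

\begin{proof}
The first inequality is Lemma~\ref{lem:integrated} with \(K=0\). By \eqref{eq:inverse}, the function \(s\mapsto F(\sqrt s)\) is convex on \([0,\infty)\). The same is then true of \(s\mapsto\overline F(\sqrt s)\). The second inequality follows from Jensen's inequality and \eqref{eq:energy}.
\end{proof}

\section{The sharp constant \(C^*_{n,p,q}\)}\label{sec:norms}

We first specialize Lemma~\ref{lem:integrated} to powers, and then describe the eigenfunctions of constant amplitude.

\begin{lemma}\label{lem:powers}
Let \(p>0\) and \(p_n\leq p\leq2\leq q<\infty\). Every admissible eigenfunction satisfies
\begin{equation}\label{eq:powers}
\|u\|_p^p\leq m_p\Bigl(1+\frac{\pi^2K}4\Bigr)\|\rho\|_p^p,\qquad
\|u\|_q^q\geq m_q\Bigl(1-\frac{\pi^2qK}8\Bigr)\|\rho\|_q^q .
\end{equation}
\end{lemma}

\begin{proof}
For \(s>0\) and \(F(t)=|t|^s\), we have \(\overline F(r)=m_sr^s\) and \(Z_F=r^sz_s(\varphi)\), where
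\[
z_s(\varphi)=\int_0^\varphi(\cos^s\psi-m_s)\,d\psi .
\]
The function \(z_s\) is concave on \([0,\pi/2]\) and vanishes at both ends. Thus \(0\leq z_s\leq\pi m_s/2\), and
\begin{equation}\label{eq:B-power}
|B_F(r)|=r^s\Bigl|\int_0^{\pi/2}(s\sin^2\varphi-2\cos^2\varphi)\,z_s\,d\varphi\Bigr|
\leq\frac{\pi^2}8\max\{s,2\}\,m_sr^s .
\end{equation}

For \(q\geq2\), the function \(F(t)=|t|^q\) belongs to \(\mathcal F_n\), since \(H_F(t)=q(q-p_n)t^{q-2}\). The second inequality in \eqref{eq:powers} follows from \eqref{eq:integrated} and \eqref{eq:B-power}.

Let \(p_n<p<2\). Define \(F_j\in\mathcal F_n\) through \eqref{eq:inverse} by
\[
F_j(0)=0,\qquad H_{F_j}(t)=\max\bigl\{-p(p-p_n)t^{p-2},\,-j\bigr\}.
\]
Since \(\int_0^1\tau^{\delta+p-2}\,d\tau=1/(p-p_n)\), monotone convergence shows that \(F_j\) decreases to \(-|t|^p\) and that \(tF_j'\) decreases to \(-p|t|^p\). By Dini's theorem, the convergence is locally uniform. Hence \eqref{eq:integrated} holds for \(F(t)=-|t|^p\), and \eqref{eq:B-power} gives the first inequality in \eqref{eq:powers}. The cases \(p=2\) and \(p=p_n>0\) follow by continuity in \(p\).
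\end{proof}

\begin{lemma}\label{lem:rigidity}
Let \(u\) be an admissible eigenfunction with \(\rho\equiv A\). Then \(\|u\|_s^s=m_sA^s\) for every \(s>0\). If, in addition, \(M\) is closed and \(\Ric\geq0\), then \(u\) is a plane wave.
\end{lemma}

\begin{proof}
For every integer \(k\geq1\), integration by parts gives
\[
\int_Mu^{2k}\,d\mu=(2k-1)\int_Mu^{2k-2}v^2\,d\mu=(2k-1)\int_Mu^{2k-2}(A^2-u^2)\,d\mu .
\]
By induction, \(\int_Mu^{2k}\,d\mu=m_{2k}A^{2k}\). A compactly supported law is determined by its moments. Hence \(u^2\) is distributed as \(A^2\cos^2\varphi\) with \(\varphi\) uniform, which proves the first assertion.

Suppose that \(M\) is closed and \(\Ric\geq0\). The set \(\{v>0\}\) is dense, because \(u\) and \(\rho\) would vanish on any open set where \(v=0\). Since \(W=0\), we have \(\nabla^2u\,e=-ue\) on this set. By \eqref{eq:Bochner}, also \(|\nabla^2u|^2\leq u^2\). Therefore
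\[
\nabla^2u=-u\,e\otimes e,\qquad \nabla e=0\qquad\text{on }\{v>0\}.
\]
The smooth tensor \(T=du\otimes du-u\nabla^2u\) equals \(A^2e\otimes e\) there. By continuity, \(T\) is parallel and of rank one on \(M\). By de Rham's theorem, the universal cover is a product \(\mathbb R\times N\) whose first factor is tangent to the image of \(T\). The lift of \(u\) has its gradient tangent to that factor, so it depends only on \(t\in\mathbb R\) and solves \(u''+u=0\). After a translation, it equals \(A\cos t\).
\end{proof}

\subsection*{Proof of Theorems~\ref{thm:norms} and~\ref{thm:curvature}}

\begin{proof}
Since \(\mu\) is a probability measure, \(\|\rho\|_p\leq\|\rho\|_q\), with equality only if \(\rho\) is constant. Combining this with \eqref{eq:powers}, and replacing \(K\) by \(K/\lambda\), proves Theorem~\ref{thm:curvature}. Taking \(K=0\) gives \eqref{eq:chain}.

The function \(\cos x_1\) on a flat torus shows that the resulting bound for \(C^*_{n,p,q}\) is attained. If \(u\) is any extremizer, all the terms of \eqref{eq:chain} are equal, and so \(\rho\) is constant. The converse, and the description of extremizers on closed manifolds, follow from Lemma~\ref{lem:rigidity} and the fact that plane waves have constant amplitude.
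\end{proof}

\subsection*{Proof of Corollary~\ref{cor:examples}}

\begin{proof}
The first inequality is the case \((p,q)=(1,2)\), since \(m_1=2/\pi\) and \(m_2=1/2\). If \(\Pi f\neq0\), we apply it to the eigenfunction \(\Pi f\) and obtain
\[
\|\Pi f\|_2^2=\int_Mf\,\Pi f\,d\mu\leq\|\Pi f\|_1\leq\frac{2\sqrt2}\pi\|\Pi f\|_2 .
\]
For \(n=2\) we have \(p_n=0\). The third inequality follows by taking \(q=2\) and letting \(p\to0^+\), since \(m_p^{1/p}\to1/2\). On the standard flat torus, equality holds for \(u=\cos x_1\) and \(f=\sgn u\).
\end{proof}

\section{The sharp constant in the Hezari--Sogge inequality}\label{sec:nodal}

We apply Lemma~\ref{lem:identity} with a function \(Z\) that jumps across the axis \(a=0\). The jump produces an integral over the zero set of \(u\).

\begin{lemma}\label{lem:flux}
In cases {\rm(C)} and {\rm(D)},
\begin{equation}\label{eq:flux}
\pi\int_{\mathcal N_u}v^2\,d\mathcal H^{n-1}+\frac\pi2\int_{\partial M}v^2\,d\mathcal H^{n-1}
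+\int_M|\nabla\rho|^2\,dV\leq(2+K)\int_Mu^2\,dV .
\end{equation}
\end{lemma}

\begin{proof}
On the quadrant \(a>0\), \(b>0\), set
\[
Z=r^2\varphi,\qquad \Omega=b^2(1-\varphi\cot\varphi)=b^2-ab\varphi .
\]
A computation using \eqref{eq:polar} gives
\[
\partial_\varphi\Omega=r^2(\sin\varphi\cos\varphi-\varphi\cos2\varphi)=b\,\partial_bZ-Z,
\qquad
b\,\partial_b\Omega-\Omega=\frac{b^4}{r^2}.
\]
Moreover, \(0\leq\Omega\leq b^2\).

Where \(\rho>0\), let \(\vartheta=\arccos(|u|/\rho)\in[0,\pi/2]\), and define
\[
X_1=(1-\vartheta\cot\vartheta)\,W,\qquad X_2=\frac{\vartheta}{\sin\vartheta}\,\rho\,\nabla u .
\]
We extend both fields by zero to \(\{\rho=0\}\). The functions \(\vartheta\cot\vartheta\) and \(\vartheta/\sin\vartheta\) are smooth functions of \(\cos\vartheta=|u|/\rho\in[0,1]\). Since \(|u|\) and \(\rho\) are Lipschitz, the gradient of \(|u|/\rho\) is \(O(1/\rho)\). The fields \(W\) and \(\rho\nabla u\) are Lipschitz and are \(O(\rho)\). It follows that \(X_1\) and \(X_2\) are Lipschitz on \(M\).

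We apply \eqref{eq:identity} to \(u\) on \(\{u>0\}\) and to \(-u\) on \(\{u<0\}\). Using \(|\nabla^2u|\geq|\nabla v|\) and \(v\xi=\rho\nabla\rho\), we obtain
\begin{equation}\label{eq:flux-pointwise}
\dv X_1+\sgn(u)\dv X_2\geq-\rho^2-Kv^2+|\nabla\rho|^2
\end{equation}
wherever \(uv\neq0\). This is almost everywhere. Indeed, \(\{u=0\}\) is a null set by unique continuation, and \(u=-\Delta u=0\) almost everywhere on \(\{v=0\}\).

By Lemma~\ref{lem:boundary}, \(\int_M\dv X_1\,dV\leq0\). For the second field, let
\[
\sigma_\varepsilon(t)=\max\{-1,\min\{t/\varepsilon,1\}\}.
\]
The function \(\sigma_\varepsilon(u)\) vanishes on \(\partial M\), so
\[
-\int_M\sigma_\varepsilon(u)\dv X_2\,dV=\frac1\varepsilon\int_{\{|u|<\varepsilon\}}\rho^2\vartheta\,v\,dV .
\]
The integrand on the right is nonnegative, so inserting a continuous cutoff \(0\leq\chi\leq1\) supported in \(\{v>0\}\) can only decrease the integral. On the support of \(\chi\), the function \(u\) can be used as a local coordinate, and \(\rho^2\vartheta=\pi v^2/2\) where \(u=0\). By the coarea formula, as \(\varepsilon\to0^+\) an interior zero contributes from both sides and a boundary zero from one side. Letting \(\varepsilon\to0^+\), and then letting \(\chi\) increase to the indicator of \(\{v>0\}\), we get
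\[
-\int_M\sgn(u)\dv X_2\,dV\geq\pi\int_{\mathcal N_u}v^2\,d\mathcal H^{n-1}+\frac\pi2\int_{\partial M}v^2\,d\mathcal H^{n-1}.
\]
Integrating \eqref{eq:flux-pointwise} and using \(\int_Mv^2\,dV=\int_Mu^2\,dV\) gives \eqref{eq:flux}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:nodal}}

\begin{proof}
Let \(M\) be closed. By \eqref{eq:SZ}, the Cauchy--Schwarz inequality, and \eqref{eq:flux},
\[
\frac14\Bigl(\int_M|u|\,dV\Bigr)^2
\leq\mathcal H^{n-1}(\mathcal N_u)\int_{\mathcal N_u}v^2\,d\mathcal H^{n-1}
\leq\mathcal H^{n-1}(\mathcal N_u)\,\frac{2+K}\pi\int_Mu^2\,dV .
\]
This is (i) for \(\lambda=1\), and the general case follows by scaling.

If \(K=0\) and equality holds, then \(\nabla\rho=0\) almost everywhere by \eqref{eq:flux}. Hence \(u\) is a plane wave, by Lemma~\ref{lem:rigidity}. Conversely, a plane wave of amplitude \(A\) has
\[
\|u\|_1=\frac{2A}\pi,\qquad \|u\|_2^2=\frac{A^2}2,\qquad v=A\ \text{ on }\mathcal N_u .
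\]
Then \eqref{eq:SZ} gives \(\mathcal H^{n-1}(\mathcal N_u)=V(M)/\pi\), which is equality in (i).

Part (ii) follows by keeping only the boundary term on the left of \eqref{eq:flux} and rescaling. For \(u=\sin t\) on \([0,\pi]\times\mathbb T^{n-1}\), both sides equal twice the volume of \(\mathbb T^{n-1}\).
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The remaining exponents}

We have not determined \(C^*_{n,p,q}\) when \(2<p<q<\infty\), when \(p<q<2\), or when \(p<p_n\). In the first two cases the natural test function is \(F(t)=|t|^q-c|t|^p\) with \(c>0\). The function \(H_F\) is then not monotone, and Lemma~\ref{lem:positive} does not apply. We do not know whether
\[
s\longmapsto m_s^{-1/s}\|u\|_s
\]
is nondecreasing on \([1,\infty)\) for every admissible eigenfunction when \(\Ric\geq0\).

In the third case, consider a weight \(\Omega\) that is homogeneous of degree \(p\) and positive on the axis \(a=0\). On that axis,
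\[
b\,\partial_b\Omega-p_n\Omega=(p-p_n)\Omega ,
\]
so the quadratic term in \eqref{eq:inequality} has the wrong sign when \(p<p_n\). This is a limitation of the proof. We do not know whether the inequality itself fails.

\subsection{An explicit curvature term for the \(L^1\) norm}

For \(p=1\), the integral in \eqref{eq:B-power} can be evaluated. Since \(z_1(\varphi)=\sin\varphi-2\varphi/\pi\), the function \(F(t)=-|t|\) has
\[
B_F(r)=\frac{2r}\pi\int_0^{\pi/2}\varphi\,(\sin^2\varphi-2\cos^2\varphi)\,d\varphi
=\frac{2r}\pi\cdot\frac{12-\pi^2}{16}.
\]
The proof of Lemma~\ref{lem:powers} and the bound \(\|\rho\|_1\leq\sqrt2\,\|u\|_2\) then give the following estimate.

\begin{corollary}
If \(\Ric\geq-Kg\) with \(K\geq0\), every admissible eigenfunction satisfies
\[
\|u\|_1\leq\frac{2\sqrt2}\pi\Bigl(1+\frac{12-\pi^2}{16}\,\frac K\lambda\Bigr)\|u\|_2 .
\]
In particular, on every closed Riemannian manifold,
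\[
\limsup_{\lambda\to\infty}\frac{\|u\|_1}{\|u\|_2}\leq\frac{2\sqrt2}\pi=0.9003\ldots
\]
\end{corollary}

For comparison, a Gaussian distribution of values would give \(\sqrt{2/\pi}=0.7978\ldots\) for this ratio.

\end{document}
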